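\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathfrak{F}}

\title{A short proof of well-posedness for rank-based diffusions\\ in the nonnegative quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ichiba, Karatzas and Prokaj studied two Brownian particles on the half-line, with drifts and variances determined by rank and with reflection at the origin. They proved weak existence, uniqueness in distribution, and pathwise uniqueness until the particles meet at the origin. They also showed that this meeting never occurs if the laggard's variance is at least the leader's. We prove all of these results using only textbook stochastic calculus. The main tool is It\^o's rule for the Euclidean norm in the plane. Applied to one solution, it controls the behavior at the corner of the quadrant. Applied to the signed gaps of two solutions, it yields pathwise uniqueness. The case of a leader with zero variance needs no separate treatment.
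\end{abstract}

\section{Introduction}

Two particles $X_1(\cdot)$, $X_2(\cdot)$ move on $[0,\infty)$. Whichever is ahead has drift $-h\le0$ and dispersion $\rho\ge0$. Whichever is behind has drift $g\ge0$ and dispersion $\sigma>0$, and is reflected at the origin. We normalize by $\rho^2+\sigma^2=1$, and collect the coefficients in the vectors
\[
b(z):=\begin{cases}(-h,g),& z_1>z_2,\\ (g,-h),& z_1\le z_2,\end{cases}
\qquad
\gamma(z):=\begin{cases}(\rho,\sigma),& z_1>z_2,\\ (\sigma,\rho),& z_1\le z_2.\end{cases}
\]
Writing $L^U$ for the local time at the origin of a continuous semimartingale $U$, normalized as in \eqref{LT} below, the equations of motion are
\begin{equation}\label{SDE}
\begin{aligned}
\dd X_1&=b_1(X)\dd t+\gamma_1(X)\dd B_1+\ind{X_1\le X_2}\dd L^{X_1\wedge X_2},\\
\dd X_2&=b_2(X)\dd t+\gamma_2(X)\dd B_2+\ind{X_1> X_2}\dd L^{X_1\wedge X_2}.
\end{aligned}
\end{equation}
A \emph{weak solution} started at $x\in[0,\infty)^2$ consists of a filtered probability space $(\Omega,\F,\PP)$, $\{\F(t)\}_{t\ge0}$ satisfying the usual conditions, a planar Brownian motion $B=(B_1,B_2)$ for this filtration, and a continuous $[0,\infty)^2$-valued semimartingale $X=(X_1,X_2)$ that satisfies \eqref{SDE} and $X(0)=x$.

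We are also interested in the almost sure ``nonstickiness'' properties
\begin{equation}\label{sticky}
\int_0^\infty\ind{X_1=X_2}\dd t=0,\qquad \int_0^\infty\ind{X_1\wedge X_2=0}\dd t=0,
\end{equation}
in the boundary properties
\begin{equation}\label{bdry}
\int_0^\infty\ind{X_1=X_2}\dd L^{X_1\wedge X_2}=0,\qquad
\int_0^\infty\ind{X_1\wedge X_2=0}\dd L^{\pm(X_1-X_2)}=0,
\end{equation}
and in the time $\tau:=\inf\{t\ge0: X(t)=0\}$ of the first visit to the corner.

\begin{theorem}\label{T1}
For every $x\in[0,\infty)^2$ the system \eqref{SDE} has a weak solution, and every weak solution satisfies \eqref{sticky} and \eqref{bdry}. Pathwise uniqueness holds up to time $\tau$. The solution is strong up to that time: $X(\cdot\wedge\tau)$ is adapted to the augmented filtration of $B$.
\end{theorem}

\begin{theorem}\label{T2}
For every $x\in[0,\infty)^2$ uniqueness in distribution holds for \eqref{SDE}, and $X$ is a continuous strong Markov process.
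\end{theorem}

\begin{theorem}\label{T3}
If $1/2\le\sigma^2\le1$ and $x\neq0$, then $\PP(\tau=\infty)=1$. In this case \eqref{SDE} has a pathwise unique, strong solution on $[0,\infty)$.
\end{theorem}

These are Theorems 1.1--1.3 of Ichiba, Karatzas and Prokaj \cite{IKP}, in slightly stronger form. The first two statements allow $x=0$, and the second assumes neither $\sigma<1$ nor \eqref{bdry}.

\subsection{Preview}

Section \ref{sLT} derives a criterion for a local time to vanish from It\^o's rule for the planar norm. Section \ref{sA} applies it to the leader and finds that no boundary term charges the corner. This gives \eqref{sticky} and \eqref{bdry}, and shows that \eqref{SDE} amounts to reflecting each coordinate separately. In that form the system is solved by Euler's scheme in Section \ref{sS}. Section \ref{sC} rules out visits to the corner when $\sigma^2\ge1/2$. Section \ref{sU} obtains pathwise uniqueness from a second application of the criterion, and then deduces uniqueness in distribution from the symmetry between the two particles.

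\subsection{Connections}

The proof in \cite{IKP} builds the ranks by the contraction method of Harrison and Reiman \cite{HR}, and recovers the names by the unfolding of Prokaj \cite{P09}. It then draws on four substantial theorems: Reiman and Williams \cite{RW} for \eqref{bdry}; Varadhan and Williams \cite{VW} for the corner, with separate arguments when $\rho=0$; Fernholz \textit{et al.} \cite{FIKP} for pathwise uniqueness; and Bass and Pardoux \cite{BP} for uniqueness in distribution. Ichiba and Karatzas \cite{IK22} later treated degenerate three-particle systems along similar lines.

None of these results is used here. We rely on the It\^o and Tanaka formulae, L\'evy's characterization, the one-dimensional Skorokhod lemma, weak convergence on path space, and the Yamada--Watanabe coupling; see \cite{KS,RY}.

Several of the ideas below have earlier sources. The reformulation \eqref{Xi}, the equations \eqref{ranks} for the ranks, and the plan of treating the axes and the diagonal separately for pathwise uniqueness all come from \cite{IKP}. Proving pathwise uniqueness through the vanishing of a local time is the method of Perkins \cite{Pe} and Le Gall \cite{LG}. It was applied to the unreflected system in \cite{FIKP}, which simplified and extended a result of Prokaj \cite{P13}. For nondegenerate particle systems, the comparison of a radial part with a Bessel process is used by Ichiba and Karatzas \cite{IK10} and by Bruggeman and Sarantsev \cite{BS} to exclude multiple collisions, and by Ichiba \textit{et al.} \cite{HA} to show that such collisions generate no local time. Euler schemes whose limits spend no time on the discontinuities of the coefficients are studied by Yan \cite{Yan}. Finally, Section \ref{sLaw} uses the monotonicity argument of Tanaka \cite{Ta} for convex domains, a discrete form of the Az\'ema--Yor balayage formula \cite[Section VI.4]{RY}, and the reduction to one-dimensional marginals of Stroock and Varadhan \cite{SV}. Each of these steps is proved below in the form needed.

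\section{On semimartingale local time}\label{sLT}

For a continuous real semimartingale $U$ we set, as in \cite{IKP},
\begin{equation}\label{LT}
L^U(t):=U^+(t)-U^+(0)-\int_0^t\ind{U>0}\dd U
=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t\ind{0\le U<\varepsilon}\dd\langle U\rangle .
\end{equation}
This process is continuous, nondecreasing and flat off $\{U=0\}$. Moreover,
\begin{equation}\label{zero}
\int_0^\infty\ind{U=0}\dd\langle U\rangle=0,
\qquad\text{and}\qquad
L^U=\int_0^\cdot\ind{U=0}\dd U\quad\text{if } U\ge0 .
\end{equation}
See \cite[Section VI.1]{RY}, where the local time is twice ours.

Let $Z$ be a continuous planar semimartingale with $\dd\langle Z_i,Z_j\rangle=a_{ij}\dd t$. On $\{Z\neq0\}$ we define its \emph{transversal variance}
\[
q:=\operatorname{tr}a-\frac{Z\cdot aZ}{|Z|^2}.
\]
This equals $e\cdot ae$ for a unit vector $e$ perpendicular to $Z$, so it is at least the smaller eigenvalue of the matrix $a$.

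\begin{proposition}\label{key}
Let $U$ be a continuous real semimartingale. Suppose that, for some constant $C$, we have
\[
Z\ne0\quad\text{and}\quad\frac{\dd\langle U\rangle}{U}\le C\,\frac{q}{|Z|}\dd t\qquad\text{on }\{U>0\}.
\]
Then $L^U\equiv0$.
\end{proposition}

\begin{proof}
It\^o's rule for $n_\varepsilon:=(|Z|^2+\varepsilon)^{1/2}$ gives
\[
n_\varepsilon(t)-n_\varepsilon(0)-\int_0^t\frac{Z\cdot\dd Z}{n_\varepsilon}
=\int_0^t\Big(\operatorname{tr}a-\frac{Z\cdot aZ}{n_\varepsilon^2}\Big)\frac{\dd s}{2n_\varepsilon}
\ \ge\ \int_0^t\ind{Z\ne0}\frac{q}{2n_\varepsilon}\dd s .
\]
As $\varepsilon\downarrow0$, the left side converges in probability to a finite limit, by dominated convergence for stochastic integrals. Monotone convergence then shows $\int_0^t\ind{Z\ne0}\,q\,|Z|^{-1}\dd s<\infty$ a.s. Hence $\int_0^t\ind{U>0}U^{-1}\dd\langle U\rangle<\infty$, and \eqref{LT}, \eqref{zero} give
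\[
2L^U(t)\le\lim_{\varepsilon\downarrow0}\int_0^t\ind{0<U<\varepsilon}\frac{\dd\langle U\rangle}{U}=0. \qedhere
\]
\end{proof}

\section{Analysis}\label{sA}

Consider the system in which each coordinate is reflected on its own:
\begin{equation}\label{Sk}
X_i=x_i+\int_0^\cdot b_i(X)\dd t+\int_0^\cdot\gamma_i(X)\dd B_i+K_i\ \ge0,\qquad i=1,2 .
\end{equation}
Here $K_i$ is continuous, adapted, nondecreasing, null at time zero, and flat off $\{X_i=0\}$.

By Skorokhod's lemma \cite[Lemma 3.6.14]{KS}, these conditions determine $K$ from $\Xi:=X-K$. Namely, $X=\Gamma\Xi$, where $(\Gamma w)_i(t):=w_i(t)+\max_{s\le t}(-w_i(s))^+$. Thus \eqref{Sk} is equivalent to the It\^o equation with bounded, nonanticipating coefficients
\begin{equation}\label{Xi}
\Xi_i=x_i+\int_0^\cdot b_i(\Gamma\Xi)\dd t+\int_0^\cdot\gamma_i(\Gamma\Xi)\dd B_i,\qquad i=1,2 .
\end{equation}
In particular, $\E\max_{s\le t}|X(s)|<\infty$ by Doob's inequality. We use throughout the notation
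\[
Y:=X_1-X_2,\qquad R_1:=X_1\vee X_2,\qquad R_2:=X_1\wedge X_2,\qquad G:=R_1-R_2=|Y|,
\]
as well as $A:=L^Y$ and $\Lambda:=K_1+K_2$.

\begin{proposition}\label{equiv}
The systems \eqref{SDE} and \eqref{Sk} have the same solutions. Each solution satisfies \eqref{sticky} and \eqref{bdry}, and for some planar Brownian motion $V=(V_1,V_2)$ its ranks obey
\begin{equation}\label{ranks}
\dd R_1=-h\dd t+\rho\dd V_1+\dd A,\qquad
\dd R_2=g\dd t+\sigma\dd V_2-\dd A+\dd\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
The last term in the $i$th equation of \eqref{SDE} grows only when $X_i=0$, so \eqref{SDE} implies \eqref{Sk}. From now on, let $X$ solve \eqref{Sk}. Since $\gamma_1^2+\gamma_2^2\equiv1$, we have $\langle Y\rangle(t)=t$, and \eqref{zero} gives the first property in \eqref{sticky}.

\medskip\noindent$\bullet$ \emph{The corner.}
The identity $R_1=X_2+Y^+$ and \eqref{LT} lead to
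\begin{equation}\label{lead}
\dd R_1=\ind{Y>0}\dd X_1+\ind{Y\le0}\dd X_2+\dd L^Y,
\end{equation}
so $\dd\langle R_1\rangle=\rho^2\dd t$. The transversal variance of $X$ is
\begin{equation}\label{q}
q=\frac{\sigma^2R_1^2+\rho^2R_2^2}{R_1^2+R_2^2}
=\frac{\sigma^2(R_1^2-R_2^2)+R_2^2}{(R_1^2-R_2^2)+2R_2^2}\ \ge\ \min\Big(\sigma^2,\frac12\Big)>0 .
\end{equation}
Because $|X|\ge R_1\ge|X|/\sqrt2$, Proposition \ref{key} applies with $Z=X$ and $U=R_1$. The set $\{t:X(t)=0\}$ is contained in $\{t:Y(t)=0\}$ and so has Lebesgue measure zero. Therefore \eqref{zero} and \eqref{lead} give
\[
0=L^{R_1}=\int_0^\cdot\ind{X=0}\dd R_1=\int_0^\cdot\ind{X=0}\big(\mathrm{d} K_2+\mathrm{d} L^{Y}\big).
\]
Starting instead from $R_1=X_1+(-Y)^+$, we get the same identity with $K_1$ and $L^{-Y}$. So none of these four nondecreasing processes charges the corner. It follows that
\begin{equation}\label{carry}
\mathrm{d} K_1,\ \mathrm{d} K_2,\ \mathrm{d} L^{\pm Y}\ \text{ are carried by }\ \{X_1=0<X_2\},\ \{X_2=0<X_1\},\ \{X_1=X_2>0\},
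\end{equation}
respectively.

\medskip\noindent$\bullet$ \emph{The ranks.}
By L\'evy's theorem, the equations
\[
\dd V_1=\ind{Y>0}\dd B_1+\ind{Y\le0}\dd B_2,\qquad \dd V_2=\ind{Y\le0}\dd B_1+\ind{Y>0}\dd B_2,\qquad V(0)=0,
\]
define a planar Brownian motion. The first equation in \eqref{ranks} follows from \eqref{lead} and \eqref{carry}, and the second from $R_2=X_1+X_2-R_1$.

Since $\langle R_2\rangle(t)=\sigma^2t$ with $\sigma>0$, the second property in \eqref{sticky} holds by \eqref{zero}. With \eqref{carry}, we obtain
\[
L^{R_2}=\int_0^\cdot\ind{R_2=0}\dd R_2=\int_0^\cdot\ind{R_2=0}\,(\mathrm{d}\Lambda-\mathrm{d} A)=\Lambda .
\]
Now \eqref{carry} yields \eqref{bdry}. It also yields $\dd K_1=\ind{Y\le0}\dd L^{R_2}$ and $\dd K_2=\ind{Y>0}\dd L^{R_2}$, which turns \eqref{Sk} into \eqref{SDE}.
\end{proof}

\section{Synthesis}\label{sS}

Let $\Xi$ and $B$ be continuous adapted planar processes with $\Xi(0)=x$ and $B(0)=0$. Put $X:=\Gamma\Xi$ and $M:=\Xi-x-\int_0^\cdot b(X)\dd t$. Then $(X,B)$ is a weak solution if and only if the processes
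\begin{equation}\label{mart}
B_i,\quad M_i,\quad B_iB_j-\delta_{ij}t,\quad M_iB_i-\int_0^\cdot\gamma_i(X)\dd t,\quad M_i^2-\int_0^\cdot\gamma_i^2(X)\dd t\qquad(i,j=1,2)
\end{equation}
are martingales. Necessity is clear. Conversely, these conditions make $B$ a planar Brownian motion and give $M_i-\int_0^\cdot\gamma_i(X)\dd B_i$ zero quadratic variation, which is \eqref{Xi}.

\begin{proposition}\label{exist}
A weak solution exists for every $x\in[0,\infty)^2$.
\end{proposition}

\begin{proof}
Take a planar Brownian motion $B^n$ and define, successively on the intervals $[k/n,(k+1)/n]$,
\[
X^n(t):=(\Gamma\Xi^n)\big(\lfloor nt\rfloor/n\big),\qquad
M_i^n:=\int_0^\cdot\gamma_i(X^n)\dd B^n_i,\qquad
\Xi^n:=x+\int_0^\cdot b(X^n)\dd t+M^n .
\]
The coefficients are bounded, so the increments of $(\Xi^n,M^n,B^n)$ over $[s,t]\subset[0,T]$ have fourth moments at most $C_T(t-s)^2$. By Kolmogorov's tightness criterion and Skorokhod's representation, we may pass to a subsequence and assume that these triples converge a.s., locally uniformly, to a limit $(\Xi,M,B)$. Then $X^n\to X:=\Gamma\Xi$ locally uniformly.

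We work in the usual augmentation of the filtration of $(\Xi,M,B)$. Each martingale below is bounded in $L^2$ at fixed times, uniformly in $n$. Its martingale property therefore passes to an a.s.\ limit, as one sees by testing increments against bounded continuous functionals of the past.

Apply this first to $M^n$ and $(M_1^n-M_2^n)^2-t$. Since $\Xi-M$ is Lipschitz and the components of $X-\Xi$ are nondecreasing, $Y=X_1-X_2$ is a semimartingale with $\langle Y\rangle(t)=t$. By \eqref{zero}, $X(t)$ lies off the diagonal for a.e.\ $t$. The functions $b$ and $\gamma$ are locally constant there, so $b(X^n(t))\to b(X(t))$ and $\gamma(X^n(t))\to\gamma(X(t))$ for a.e.\ $t$.

By bounded convergence, $M=\Xi-x-\int_0^\cdot b(X)\dd t$, and each process in \eqref{mart} is the a.s.\ limit of the corresponding martingale formed from $(X^n,M^n,B^n)$. Hence all of them are martingales.
\end{proof}

\section{Nonattainability of the corner}\label{sC}

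\begin{proposition}\label{corner}
If $\sigma^2\ge1/2$ and $x\ne0$, then $\PP(\tau=\infty)=1$ for every weak solution.
\end{proposition}

\begin{proof}
Let $r:=|X|$, and for $0<\varepsilon<|x|\wedge1$ let $\tau_\varepsilon:=\inf\{t:r(t)\le\varepsilon\}\le\tau$. Reflection does not affect $r$, because $X_i\dd K_i=0$. So, up to time $\tau_\varepsilon$, It\^o's rule gives
\[
\dd r=\Big(\frac{gR_2-hR_1}{r}+\frac q{2r}\Big)\dd t+\dd N,\qquad \dd\langle N\rangle=(1-q)\dd t,
\]
where $N$ is a martingale. By \eqref{q} we have $q\ge1/2$. Thus the drift of $r$ is at least $1/(4r)-h$, and its variance rate is at most $1/2$. For the increasing concave function $\varphi(r):=\log r+4hr$, the drift of $\varphi(r)$ is then at least
\[
\Big(\frac1r+4h\Big)\Big(\frac1{4r}-h\Big)-\frac1{4r^2}=-4h^2 .
\]
Since $\varphi'$ is bounded on $[\varepsilon,\infty)$, we may take expectations:
\[
\varphi(|x|)-4h^2t\ \le\ \E\,\varphi\big(r(t\wedge\tau_\varepsilon)\big)\ \le\ \PP(\tau_\varepsilon\le t)\log\varepsilon+(1+4h)\,\E\max_{s\le t}r(s).
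\]
Letting $\varepsilon\downarrow0$ forces $\PP(\tau_\varepsilon\le t)\to0$. Hence $\PP(\tau\le t)=0$ for every $t$.
\end{proof}

\section{Questions of uniqueness}\label{sU}

\subsection{Pathwise uniqueness}

\begin{proposition}\label{path}
Let $X$ and $\widetilde X$ be solutions on one filtered space, with the same starting point and the same Brownian motion. Then $X=\widetilde X$ up to time $\tau$, almost surely.
\end{proposition}

\begin{proof}
Put $Z:=(Y,\widetilde Y)$ and $U:=Y-\widetilde Y$. Let $D$ be the set of times at which exactly one of $Y$, $\widetilde Y$ is strictly positive. Off $D$, the two solutions have the same coefficients.

The covariance rate of $Z$ is $\left(\begin{smallmatrix}1&c\\c&1\end{smallmatrix}\right)$, where $c=\gamma(X)\cdot\gamma(\widetilde X)$ equals $2\rho\sigma\in[0,1]$ on $D$ and $1$ off $D$. The transversal variance of $Z$ therefore satisfies $q\ge1-c$. On the other hand, $\dd\langle U\rangle=2(1-c)\dd t$. This vanishes off $D$, while on $D$ we have $|U|=|Y|+|\widetilde Y|\ge|Z|$. So Proposition \ref{key} applies with $C=2$, and
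\begin{equation}\label{Uplus}
\dd U^+=\ind{U>0}\dd U .
\end{equation}

Consider the stopping times
\[
S:=\inf\{t\ge0:X(t)\ne\widetilde X(t)\},\qquad T:=\inf\{t\ge S:R_2(t)\wedge\widetilde R_2(t)=0\}.
\]
Up to time $S$ we have $U=0$. Between $S$ and $T$ there is no reflection, and the drift of $U$ is $-2(g+h)\big(\ind{Y>0}-\ind{\widetilde Y>0}\big)$, which is nonpositive when $U>0$. Thus \eqref{Uplus} gives $\E\,U^+(t\wedge T)\le0$ for all $t$. Exchanging the two solutions, we conclude that $Y=\widetilde Y$ up to time $T$.

Now suppose that $S<\infty$ and that the point $X(S)=\widetilde X(S)$ is not the corner. If it lies in the open quadrant, then $T>S$. If it lies on an axis, then $Y(S)=\widetilde Y(S)\ne0$. In both cases $D$ is disjoint from $[0,S+\delta]$ for some random $\delta>0$. On this interval $\Xi-\widetilde\Xi$ has neither drift nor quadratic variation, so it vanishes. Then $X=\Gamma\Xi=\Gamma\widetilde\Xi=\widetilde X$ on $[0,S+\delta]$, contrary to the definition of $S$. Hence $X(S)=0$ a.s.\ on $\{S<\infty\}$, and $S\ge\tau$.
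\end{proof}

We recall the Yamada--Watanabe coupling \cite[Section 5.3.D]{KS}, \cite[Section IX.1]{RY}, as it applies to \eqref{Xi}. Any two weak solutions can be realized, with their laws unchanged, on one filtered space with a common Brownian motion $B$, in such a way that they are conditionally independent given $B$. Moreover, the conditional law of $X|_{[0,t]}$ given $B$ depends only on $B|_{[0,t]}$.

Couple two solutions started at $x$ in this way. By Proposition \ref{path}, their paths stopped at the corner coincide. Consequently,
\begin{equation}\label{stopped}
\textit{the law of $X(\cdot\wedge\tau)$ is determined by $x$.}
\end{equation}
Furthermore, $X(\cdot\wedge\tau)$ is conditionally independent of itself given $B$. It is therefore a.s.\ a function of $B$, and $X(t\wedge\tau)$ is a.s.\ a function of $B|_{[0,t]}$.

Together with Propositions \ref{equiv} and \ref{exist}, this proves Theorem \ref{T1}. Theorem \ref{T3} follows from Theorem \ref{T1} and Proposition \ref{corner}.

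\subsection{Uniqueness in distribution}\label{sLaw}

We show that the ranks have a unique law, and that the names are exchangeable once the particles have met. Write $z^*:=(z_2,z_1)$ and $\theta:=\inf\{t\ge0:G(t)=0\}$.

\begin{proposition}\label{sym}
Let $f$ be bounded and Lipschitz, with $f(z^*)=-f(z)$. Then every weak solution satisfies $\E\big[f(X(t))\ind{\theta\le t}\big]=0$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Off the diagonal we have $b(z^*)=b(z)^*$ and $\gamma(z^*)=\gamma(z)^*$. By \eqref{sticky}, if $(X,B)$ solves \eqref{Sk}, then so does $(X^*,B^*)$. In view of \eqref{stopped}, a solution started on the diagonal and stopped at the corner thus has a law invariant under $z\mapsto z^*$.

Fix $\varepsilon>0$, put $T_0:=\theta$, and define for $k\ge1$
\[
S_k:=\inf\{s\ge T_{k-1}:G(s)=0,\ |X(s)|\ge\varepsilon\},\qquad T_k:=\inf\{s\ge S_k:X(s)=0\}.
\]
By continuity of paths, these times increase to infinity, and $G$ vanishes at each of them that is finite. The intervals $[T_{k-1},S_k)$ and $[S_k,T_k)$ partition $[\theta,\infty)$.

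\medskip\noindent$\bullet$ \emph{The intervals $[S_k,T_k)$.}
We need the following restarting property: for any stopping time $S$, almost surely on $\{S<\infty\}$,
\begin{equation}\label{restart}
\textit{the conditional law of $X(S+\cdot)$ given $\F(S)$ is that of a solution started at $X(S)$.}
\end{equation}
To check it, we may assume $S$ bounded. The pair $\big(X(S+\cdot),\,B(S+\cdot)-B(S)\big)$ solves \eqref{Sk} in the filtration $\F(S+\cdot)$, so the processes \eqref{mart} formed from it are martingales. Testing at rational times against a countable determining family of functionals, we see that they remain martingales under almost every conditional law given $\F(S)$. This is \eqref{restart}.

Since $f(0)=0$, we have $f(X(t))\ind{S_k\le t<T_k}=f(X(t\wedge T_k))\ind{S_k\le t}$. Given $\F(S_k)$, on $\{S_k\le t\}$, the variable $X(t\wedge T_k)$ is the position at time $t-S_k$ of a solution started on the diagonal and stopped at the corner. Its conditional law is symmetric, so
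\begin{equation}\label{good}
\E\big[f(X(t))\ind{S_k\le t<T_k}\big]=0,\qquad k\ge1 .
\end{equation}

\medskip\noindent$\bullet$ \emph{The intervals $[T_{k-1},S_k)$.}
Let $H$ be the indicator of their union. Because $G$ vanishes at their endpoints,
\[
H(t)G(t)=\sum_{k\ge1}\big(G(t\wedge S_k)-G(t\wedge T_{k-1})\big)=\int_0^tH\dd G .
\]
By \eqref{ranks} we have $\E A(t)<\infty$ and
\[
\dd G=-(g+h)\dd t-\dd\Lambda+\rho\dd V_1-\sigma\dd V_2+2\dd A .
\]
The measure $\mathrm{d} A$ is carried by $\{G=0\}$, and on this set $H=1$ implies $|X|<\varepsilon$. Also $|f(z)|=\frac12|f(z)-f(z^*)|\le C|z_1-z_2|$ for some constant $C$. Summing \eqref{good} over $k$, we conclude that
\[
\Big|\E\big[f(X(t))\ind{\theta\le t}\big]\Big|=\Big|\E\big[f(X(t))H(t)\big]\Big|
\le C\,\E\big[H(t)G(t)\big]\le2C\,\E\int_0^t\ind{|X|<\varepsilon}\dd A .
\]
By \eqref{carry} and dominated convergence, the last term tends to zero as $\varepsilon\downarrow0$.
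\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take two weak solutions, possibly with different starting points. Couple $(V,R,A,\Lambda)$ and $(\widetilde V,\widetilde R,\widetilde A,\widetilde\Lambda)$ so that $V=\widetilde V$. The equations \eqref{ranks} hold path by path, so $R-\widetilde R$ has finite variation and
\[
\tfrac12\dd|R-\widetilde R|^2=(G-\widetilde G)\dd(A-\widetilde A)+(R_2-\widetilde R_2)\dd(\Lambda-\widetilde\Lambda)\le0 .
\]
The inequality holds because $G,R_2\ge0$ and $G\dd A=R_2\dd\Lambda=0$, and likewise for the second solution. Thus $|R(t)-\widetilde R(t)|\le|R(0)-\widetilde R(0)|$ for all $t$. The law of the process $R$ therefore depends only on $x$, and is weakly continuous in $x$.

Split a bounded Lipschitz function as $f=f_++f_-$, where $f_\pm(z):=\frac12(f(z)\pm f(z^*))$. We always have $f_+(X)=f_+(R)$. Before time $\theta$ the particles keep their initial order. So Proposition \ref{sym}, applied to $f_-$, gives
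\[
\E f(X(t))=\E f_+(R(t))+\operatorname{sgn}(x_1-x_2)\,\E\big[f_-(R(t))\ind{t<\theta}\big].
\]
Since $\theta$ is a functional of $R$, the right side is a Borel function of $x$ alone. Hence there is a kernel $P_t$ such that $X(t)$ has law $P_t(x,\cdot)$ for every solution started at $x$.

By \eqref{restart}, for every solution and every stopping time $S$,
\[
\PP\big(X(S+t)\in\cdot\mid\F(S)\big)=P_t\big(X(S),\cdot\big)\qquad\text{a.s.\ on }\{S<\infty\}.
\]
This is the strong Markov property. Taking $S$ deterministic, it also determines all finite-dimensional distributions of $X$.
\end{proof}

The question raised in \cite{IKP}, whether pathwise uniqueness persists after time $\tau$ when $\sigma^2<1/2$, is not settled by these arguments.

\end{document}
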